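\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\To}{\longrightarrow}
\newcommand{\dset}{\mathit{dSet}}
\newcommand{\sset}{\mathit{sSet}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wpr}{\mathsf{W}}
\newcommand{\Gen}{\mathcal{G}}

\title[The operadic model structure via a cartesian cylinder]
{The operadic model structure on dendroidal sets\\ via a cartesian cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
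We give a short proof of the theorem of Cisinski and Moerdijk that
dendroidal sets form a model category whose fibrant objects are the
$\infty$-operads, including the description of its weak equivalences and
of its fibrations between fibrant objects. The proof does not use the
tensor product of dendroidal sets. Its cylinder is the cartesian product
with the nerve of the codiscrete operad on two colours, and the only
combinatorics it needs is a pairing of words in two letters.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dendroidal sets, defined by Moerdijk and Weiss \cite{MW1}, are presheaves on
a category of trees. They contain the nerves of coloured operads, and they
contain simplicial sets as the objects lying over the trivial tree $\eta$.
Those in which all inner horns can be filled are called $\infty$-operads.
Cisinski and Moerdijk \cite{CM} proved that the category $\dset$ of
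dendroidal sets has a left proper, cofibrantly generated model structure in
which:
\begin{itemize}
\item[1.] the cofibrations are the normal monomorphisms and the fibrant
objects are the $\infty$-operads;
\item[2.] a map of $\infty$-operads is a fibration exactly when it lifts
inner horns and the induced map of operads lifts isomorphisms;
\item[3.] the weak equivalences are generated, under the two-out-of-three
rule, by the inner anodyne extensions and the trivial fibrations between
$\infty$-operads.
\end{itemize}
The purpose of this paper is to give a simpler proof of this theorem.

The proof in \cite{CM} defines homotopies by means of the cylinder
$J\otimes X$, where $J$ is the nerve of the free isomorphism and $\otimes$
is the dendroidal version of the Boardman--Vogt tensor product. Most of the
work goes into controlling this cylinder. One needs the compatibility of
$\otimes$ with normal monomorphisms and with inner horns, which rests on
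shuffles of trees (\cite[Section 9]{MW2} and the Erratum to \cite{CM}). One
then needs joins of forests with simplices, in order to fill certain outer
horns, a further filtration of $\Omega[T]\otimes\Delta[1]$, and an objectwise
criterion for invertibility in mapping objects
\cite[Sections 4--6]{CM}. The later account by Heuts and Moerdijk
\cite[Chapter 9]{HM} streamlines the construction, but it keeps this cylinder
and relies on the study of shuffles and of equivalences made earlier in that
book.

The statement of the theorem does not mention the tensor product, and we use
another cylinder. Let $E$ be the dendroidal set whose dendrices are the trees
with edges marked by $0$ or $1$. Our cylinder is the \emph{cartesian} product
$X\times E$. A non-degenerate dendrex of $\Omega[T]\times E$ is just a face of
$T$ with an alternating word in $0$ and $1$ written along each edge. We pair
these dendrices by adding or erasing one letter at the end of one word. If we
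choose an end which touches a vertex of $T$, then this letter sits on an inner
edge, even when the word is written on a leaf or on the root. Each pair is
therefore attached along an \emph{inner} horn. This one observation
(Lemma \ref{pairing}) takes the place of all the results listed in the
previous paragraph.

Besides elementary facts about trees and model categories, we quote two
results, both stated in \ref{recallho}: the description of the operad
associated with an $\infty$-operad \cite{MW2}, and Joyal's theorem on outer
horns in \emph{simplicial} sets \cite{Jo}. Both are also inputs to \cite{CM}.
Here they play no part in constructing the model structure or in finding its
fibrant objects, and serve only to put the description of the fibrations in
the form~2 above.

Several of the ideas have antecedents. The product with a contractible interval
is a standard cylinder in Cisinski's theory \cite{Ci}, and Feller \cite{Fe}
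also simplifies a construction, for simplicial sets, by changing the cylinder.
For linear trees our cylinder is the product with $J$, and
Theorem \ref{thmcyl} is known in that case; see the appendices of Dugger and
Spivak \cite{DS}, and \cite[Lemma A.5]{Ca}. The pairing was suggested by Joyal's
lemma that the pushout-join of a right anodyne map with a monomorphism is inner
anodyne \cite[Lemma 2.1.2.3]{Lu}. Presenting anodyne extensions by pairings is
the method of Moss \cite{Mo}; related devices for trees are the characteristic
edges of \cite{MW2} and the canonical extensions of Ba\v{s}i\'c \cite{Ba}. The
passage from a good cylinder to a model structure follows the lines of
\cite[Chapter 1]{Ci} and \cite[Chapter 9]{HM}, with the reduction to normal
objects used in \cite{CM}. We claim no novelty for that step, but we prove it
in full. What we believe to be new is the use of $X\times E$ for dendroidal
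sets, together with Theorem \ref{thmcyl} for arbitrary trees.

\smallskip

Section \ref{sec1} fixes the notation, and Section \ref{sec2} states the
results. Section \ref{sec3} contains all the combinatorics. In
Section \ref{sec4} we build the model structure and find its fibrant objects.
In Section \ref{sec5} we describe its fibrations and weak equivalences.

\section{Dendroidal sets}\label{sec1}

\begin{paragr}
The facts recalled in this section can be found in \cite{MW1} and
\cite[Chapter 3]{HM}. We write $\Omega$ for the category of finite rooted
non-planar trees; vertices without inputs are allowed. The presheaf represented
by a tree $T$ is $\Omega[T]$, the one represented by the tree without vertices
is $\eta$, and the terminal presheaf is $*$. The inclusion
$i:\Delta\To\Omega$ of the linear trees identifies $\sset$ with the full
subcategory $\dset/\eta$ of $\dset$, and the restriction functor
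$i^*:\dset\To\sset$ is right adjoint to this embedding. The left adjoints of
the nerve functors for categories and for coloured symmetric operads are
denoted by $\tau$ and $\tau_d$.

A class of maps is \emph{saturated} if it is closed under pushouts, transfinite
compositions and retracts.
\end{paragr}

\begin{paragr}\label{faces}
A \emph{face} of a tree $T$ is a subobject of $T$ in $\Omega$. Every proper
face is contained in an \emph{elementary} one. If $T$ has at least two
vertices, an elementary face either contracts an inner edge $e$, and is then
written $T/e$, or removes a vertex adjacent to exactly one inner edge,
together with the outer edges at that vertex. If $T$ has one vertex, its
elementary faces are its edges.

We call a map $S\To F$ a \emph{degeneracy} if it exhibits $S$ as the result of
subdividing the edges of $F$ by unary vertices; isomorphisms are included.
Degeneracies have sections. Every map $S\To T$ factors, uniquely up to
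isomorphism, as a degeneracy followed by a face of $T$, which we call the
\emph{support} of the map. The boundary $\partial\Omega[T]$ consists of the maps
whose support is not $T$. The inner horn $\Lambda^e[T]$ is the union of the
elementary faces other than $T/e$; it consists of the maps whose support is
neither $T$ nor $T/e$.

The Eilenberg--Zilber lemma holds for dendroidal sets. Every dendrex has the
form $\sigma^*x$, with $\sigma$ a degeneracy and $x$ non-degenerate. If
$\sigma^*x=\sigma'^*x'$ are two such expressions, then $\sigma'=\theta\sigma$
and $x=\theta^*x'$ for some isomorphism $\theta$.
\end{paragr}

\begin{paragr}
A monomorphism $A\To B$ is \emph{normal} if $\Aut(T)$ acts freely on
$B(T)-A(T)$ for every tree $T$, and an object $B$ is normal if
$\varnothing\To B$ is. The representable presheaves are normal. By the
skeletal filtration, the normal monomorphisms form the saturated class
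generated by the inclusions $\partial\Omega[T]\To\Omega[T]$; see also
\cite[Proposition 8.1.35]{Ci}. It is clear from the definition that an object
which maps to a normal object is normal, and that a monomorphism with normal
codomain is normal.

A \emph{trivial fibration} is a map with the right lifting property for normal
monomorphisms. The \emph{inner anodyne extensions} form the saturated class
generated by the inclusions $\Lambda^e[T]\To\Omega[T]$, and an \emph{inner Kan
fibration} is a map with the right lifting property for them. An
\emph{$\infty$-operad} is an object $X$ such that $X\To *$ is an inner Kan
fibration. A simplicial set is an $\infty$-operad if and only if it is an
$\infty$-category.
\end{paragr}

\begin{lemma}\label{attach}
Let $K$ be a subobject of a normal dendroidal set $B$, let $x:\Omega[S]\To B$
be a non-degenerate dendrex, and let $\xi$ be an inner edge of $S$. Suppose that
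$x$ maps $\Lambda^\xi[S]$ into $K$, and that the restriction $y$ of $x$ to
$S/\xi$ is non-degenerate and not in $K$. Then $K\To K\cup\mathrm{im}(x)$ is a
pushout of $\Lambda^\xi[S]\To\Omega[S]$. Up to isomorphism, the only
non-degenerate dendrices it adds to $K$ are $x$ and $y$.
\end{lemma}

\begin{proof}
The map $x$ sends the dendrices outside the horn to the dendrices $\sigma^*x$
and $\rho^*y$, where $\sigma$ and $\rho$ run through the degeneracies onto $S$
and $S/\xi$. None of these is in $K$, because degeneracies have sections. They
are pairwise distinct, by the Eilenberg--Zilber lemma and the normality of $B$.
So $x$ maps the complement of the horn bijectively onto the complement of $K$
in $K\cup\mathrm{im}(x)$.
\end{proof}

\section{Statement of main results}\label{sec2}

\begin{paragr}
A functor $\mathcal{C}\To\mathcal{D}$ is a \emph{categorical fibration} if, for
every object $x$ of $\mathcal{C}$, every isomorphism of $\mathcal{D}$ starting
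at the image of $x$ lifts to an isomorphism starting at $x$. (Passing to
inverses, one may replace `starting' by `ending'.) A map of operads is an
\emph{operadic fibration} if it induces a categorical fibration between the
underlying categories of colours and unary operations.

The following three statements are Theorem 2.4, Proposition 2.6\,(a),\,(b) and
Corollary 2.10 of \cite{CM}, the last without its monoidal clause.
\end{paragr}

\begin{thm}[Cisinski--Moerdijk]\label{main}
There is a model structure on $\dset$ with the normal monomorphisms as
cofibrations and the $\infty$-operads as fibrant objects. A map $p$ between
$\infty$-operads is a fibration if and only if $p$ is an inner Kan fibration
and $\tau_d(p)$ is an operadic fibration. The weak equivalences form the least
class of maps $\Wpr$ such that:
\begin{itemize}
\item[(a)] $\Wpr$ has the two-out-of-three property;
\item[(b)] $\Wpr$ contains the inner anodyne extensions;
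\item[(c)] $\Wpr$ contains the trivial fibrations between $\infty$-operads.
\end{itemize}
\end{thm}

\begin{proof}
Combine Propositions \ref{model}, \ref{fibrations} and \ref{weq}.
\end{proof}

\begin{prop}\label{extra}
This model structure is left proper and cofibrantly generated, and hence
combinatorial.
\end{prop}

\begin{proof}
This is part of Proposition \ref{model}.
\end{proof}

\begin{cor}[Joyal]
The induced model structure on $\dset/\eta=\sset$ has the monomorphisms as
cofibrations and the $\infty$-categories as fibrant objects. Its fibrations
between fibrant objects are the inner Kan fibrations $p$ for which $\tau(p)$ is
a categorical fibration. It is left proper and cofibrantly generated.
\end{cor}

\begin{proof}
Simplicial sets are normal, since they map to $\eta$. The object $\eta$ is an
$\infty$-operad, and every functor to the terminal category is a categorical
fibration. So $X\To\eta$ is a fibration exactly when $X$ is an
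$\infty$-category. The rest is inherited from $\dset$.
\end{proof}

\begin{rem}
The published version of \cite{CM} also asserts that the model structure on
$\dset$ is monoidal. Its Erratum withdraws this and gives a weaker
compatibility with the tensor product. That compatibility is not part of
Theorem \ref{main}, and we neither use it nor reprove it.
\end{rem}

\section{The cartesian cylinder}\label{sec3}

\begin{paragr}
Let $E(S)$ be the set of functions from the edges of the tree $S$ to
$\{0,1\}$. This defines a dendroidal set $E$, the nerve of the operad with two
colours and exactly one operation for each choice of inputs and output. The
constant functions form two disjoint subobjects $\{0\}$ and $\{1\}$, each
isomorphic to $*$, and we write $\partial E$ for their union. Exchanging $0$
and $1$ is an automorphism of $E$. The simplicial set $J=\eta\times E$ is the
nerve of the free isomorphism. We write $j:\eta\To J$ for its vertex $0$.

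This section is devoted to the following theorem.
\end{paragr}

\begin{thm}\label{thmcyl}
Let $T$ be a tree with at least one vertex.
\begin{itemize}
\item[(i)] The inclusion
$\partial\Omega[T]\times E\cup\Omega[T]\times\{0\}\To\Omega[T]\times E$
is inner anodyne.
\item[(ii)] If $e$ is an inner edge of $T$, the inclusion
$\Lambda^e[T]\times E\cup\Omega[T]\times\partial E\To\Omega[T]\times E$
is inner anodyne.
\end{itemize}
\end{thm}

\begin{paragr}\label{words}
A dendrex of $\Omega[T]\times E$ is a map $S\To T$ together with a letter $0$ or
$1$ on each edge of $S$. Let $F$ be the support of the map; we also call it the
support of the dendrex. Each edge $a$ of $F$ is subdivided into a chain of edges
of $S$, and the letters along this chain spell a non-empty word $w_a$. Up to
isomorphism, the dendrex is the same thing as the face $F$ with these words. It
is non-degenerate exactly when every word is \emph{alternating}, that is, has no
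two equal adjacent letters. In general, the non-degenerate dendrex of which it
is a degeneracy is found by merging equal adjacent letters.

Fix an edge $e$ of $T$ and a vertex $v$ of $T$ at one end of $e$. \emph{We read
the word on $e$ towards $v$.} A \emph{labelling} is a family $w=(w_a)$ of
alternating words, indexed by the edges of $T$, all of which are non-empty,
except that $w_e$ may be empty if $e$ is inner. It determines a non-degenerate
dendrex $x_w$, with support $T$ if $w_e$ is non-empty, and with support $T/e$
otherwise. The \emph{length} of $w$ is its total number of letters.

For a letter $c$, let $w^c$ be the family obtained from $w$ by erasing the last
letter of $w_e$ if that letter is $c$, and by appending $c$ to $w_e$ otherwise.
When $w^c$ is again a labelling, we have $(w^c)^c=w$.
\end{paragr}

\begin{example}
Let $T$ have a single binary vertex $v$, drawn in black, and let $e$ be its left
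leaf. The following dendrices, with $w_e=010$ and $w_e=01$, are exchanged by
$w\mapsto w^0$.
\[
\vcenter{\xymatrix@R=14pt@C=16pt{
*=0{}&&\\
*=0{\circ}\ar@{-}[u]^{0}&&\\
*=0{\circ}\ar@{-}[u]^{1}&&*=0{}\\
&*=0{\bullet}\ar@{-}[ul]^{0}\ar@{-}[ur]_{1}&\\
&*=0{}\ar@{-}[u]_{0}&
}}
\qquad\qquad\qquad
\vcenter{\xymatrix@R=14pt@C=16pt{
*=0{}&&\\
*=0{\circ}\ar@{-}[u]^{0}&&*=0{}\\
&*=0{\bullet}\ar@{-}[ul]^{1}\ar@{-}[ur]_{1}&\\
&*=0{}\ar@{-}[u]_{0}&
}}
\]
The second is an inner face of the first, although $e$ is an outer edge of $T$.
Two other elementary faces of the first have the words $10$ and $00$ on $e$,
which still end in $0$. The remaining one removes $v$.
\end{example}

\begin{lemma}\label{pairing}
Let $e$ and $v$ be as in \ref{words}, let $c$ be a letter, and let $M$ be a set
of labellings such that $w^c\in M$ for all $w\in M$. Let
$K\subset L\subset\Omega[T]\times E$ be subobjects such that the non-degenerate
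dendrices of $L$ outside $K$ are, up to isomorphism, exactly the $x_w$ with
$w\in M$. Then $K\To L$ is inner anodyne.
\end{lemma}

\begin{proof}
Let $M^+$ be the set of those $w\in M$ for which $w_e$ ends in $c$. Then $M$ is
the disjoint union of the pairs $\{w,w^c\}$ with $w\in M^+$. There are finitely
many labellings of each length, so we can list $M^+$ in order of non-decreasing
length. We adjoin the corresponding dendrices $x_w$ to $K$ in this order, and
show by induction that each step is a pushout of an inner horn which adds only
the non-degenerate dendrices $x_w$ and $x_{w^c}$. This will prove the lemma.

Let $w\in M^+$, and let $K'$ be the subobject reached just before $w$. Let $S$
be the shape of $x_w$, a subdivision of $T$, and let $\xi$ be the edge of $S$
which carries the last letter of $w_e$. One end of $\xi$ is $v$. There is also a
vertex at the other end: since $w^c$ is a labelling, either $w_e$ has a second
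letter or $e$ is inner. Thus $\xi$ is an inner edge. Contracting it gives
$x_{w^c}$, which is non-degenerate and, by induction, not in $K'$. By
Lemma \ref{attach}, it remains to see that every other elementary face $z$ of
$x_w$ is in $K'$.

The face $z$ either removes a vertex coming from $T$, or erases a single letter
other than the one on $\xi$ (by contracting an edge, or by removing a
subdividing vertex). There are three cases.
\begin{itemize}
\item[(a)] If $z$ removes a vertex of $T$, its support is a proper subtree
of~$T$.
\item[(b)] If $z$ erases the only letter of a word $w_a$, then $a$ is an inner
edge different from $e$, and the support of $z$ is $T/a$.
\item[(c)] Otherwise the support of $z$ is $T$, and its word on $e$ still ends
in $c$. Merging equal adjacent letters, we see that $z$ is a degeneracy of
$x_u$, where $u$ is a labelling shorter than $w$ and $u_e$ ends in $c$.
\end{itemize}
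In cases (a) and (b), the dendrex $z$ of $L$ does not have the support of any
labelling, so it is in $K$. In case (c), either $x_u$ is in $K$, or $u$ is in
$M^+$ and comes before $w$ in the list. In all cases $z$ is in $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcyl}]
(i) Let $e_1,\ldots,e_n$ be the edges of $T$. For $0\leq k\leq n$, let $K_k$ be
the union of $\partial\Omega[T]\times E$ with the subobject of those dendrices
in which no letter $1$ lies over any of $e_{k+1},\ldots,e_n$. We must show that
$K_0\To K_n$ is inner anodyne. The non-degenerate dendrices of $K_k$ outside
$K_{k-1}$ are those with support $T$ in which the word on $e_k$ contains a $1$
and the words on $e_{k+1},\ldots,e_n$ are all equal to $0$. Take $e=e_k$, and
let $v$ be any vertex at an end of $e$; there is one because $T$ has a vertex.
The conditions just listed are preserved by $w\mapsto w^0$, so $K_{k-1}\To K_k$
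is inner anodyne by Lemma \ref{pairing}.

(ii) Let $v$ be either end of $e$, and let $K$ be the domain of the inclusion.
The non-degenerate dendrices outside $K$ are the $x_w$ for the labellings $w$ in
which both letters occur. Let $L$ be the union of $K$ with the subobject of
those dendrices in which no letter $0$ lies over an edge other than $e$. We
apply Lemma \ref{pairing} twice.

The dendrex $x_w$ is in $L$ but not in $K$ exactly when $w_a=1$ for all
$a\neq e$ and $w_e$ contains a $0$. This condition is preserved by
$w\mapsto w^1$, so $K\To L$ is inner anodyne.

The dendrex $x_w$ is outside $L$ exactly when some $w_a$ with $a\neq e$ contains
a $0$ and some word of $w$ contains a $1$. This condition is preserved by
$w\mapsto w^0$, so $L\To\Omega[T]\times E$ is inner anodyne.
\end{proof}

\begin{paragr}\label{defanod}
The \emph{$E$-anodyne} maps form the saturated class generated by the inner horn
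inclusions and $j:\eta\To J$. They are normal monomorphisms. An
\emph{$E$-fibration} is a map with the right lifting property for them, that
is, an inner Kan fibration with the right lifting property for $j$. Since $j$
has a retraction, $X\To *$ is an $E$-fibration if and only if $X$ is an
$\infty$-operad.
\end{paragr}

\begin{cor}\label{corcyl}
Let $A\To B$ be a normal monomorphism.
\begin{itemize}
\item[(i)] For $\varepsilon=0,1$, the map
$A\times E\cup B\times\{\varepsilon\}\To B\times E$ is $E$-anodyne.
\item[(ii)] If $A\To B$ is $E$-anodyne, then so is
$A\times E\cup B\times\partial E\To B\times E$.
\end{itemize}
\end{cor}

\begin{proof}
Cartesian products preserve colimits in each variable. Hence the monomorphisms
for which either conclusion holds form a saturated class, and it is enough to
treat the generators. In (i) we may take $\varepsilon=0$ by symmetry. The
boundary inclusion of $\eta$ gives $j$, and the other boundary inclusions are
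covered by Theorem \ref{thmcyl}\,(i). In (ii), the inner horns are covered by
Theorem \ref{thmcyl}\,(ii). Finally, put $\partial J=\eta\times\partial E$. As
$J\times E=J\times J$, the generator $j$ gives the map
$\eta\times J\cup J\times\partial J\To J\times J$. After exchanging the two
factors, this is the map of (i) for $\partial J\To J$ and $\varepsilon=0$.
\end{proof}

\section{Construction of the model category}\label{sec4}

This section derives the model structure from Corollary \ref{corcyl}. We work
with normal objects until \ref{defweq}.

\begin{paragr}
A \emph{homotopy} is a map $h:B\times E\To X$. It goes from $h_0$ to $h_1$, its
restrictions to $B\times\{0\}$ and $B\times\{1\}$. It is \emph{constant} on a
subobject $A$ of $B$ if its restriction to $A\times E$ factors through the
projection to $A$.
\end{paragr}

\begin{lemma}\label{square}
Let $B$ be normal, let $A\subset B$, and let $X$ be an $\infty$-operad. If two
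homotopies $h,k:B\times E\To X$ agree on $A\times E$ and satisfy $h_1=k_1$, then
there is a homotopy from $h_0$ to $k_0$ which is constant on $A$.
\end{lemma}

\begin{proof}
Put $C=A\times E\cup B\times\partial E$. On the subobject
$C\times E\cup(B\times E)\times\{1\}$ of $B\times E\times E$, define a map to $X$
by
\[
(b,s,t)\longmapsto
\begin{cases}
h(b,t)&\text{if $s=0$ or $b\in A$,}\\
k(b,t)&\text{if $s=1$,}\\
h_1(b)&\text{if $t=1$.}
\end{cases}
\]
The hypotheses say that these formulas agree on overlaps. The map extends to
$B\times E\times E$ by Corollary \ref{corcyl}\,(i), and its restriction to
$t=0$ is the required homotopy.
\end{proof}

\begin{paragr}\label{defequiv}
Homotopy is reflexive and symmetric. For maps from a normal object $B$ to an
$\infty$-operad $X$ it is also transitive, by Lemma \ref{square} with
$A=\varnothing$. Let $[B,X]$ be the set of homotopy classes. We call a map
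$A\To B$ of normal objects an \emph{equivalence} if $[B,X]\To[A,X]$ is bijective
for every $\infty$-operad $X$. Equivalences have the two-out-of-three property
and are closed under retracts.

A trivial fibration $q:A\To B$ between normal objects is an equivalence. Indeed,
it has a section $s$, and the lifting property for
$A\times\partial E\To A\times E$ gives a homotopy from $sq$ to $1_A$.
\end{paragr}

\begin{paragr}\label{defR}
Choose one tree in each isomorphism class. For a dendroidal set $A$, form $GA$
by attaching a copy of $\Omega[T]$ along every map $u:\Lambda^e[T]\To A$, for
all chosen trees $T$ and all inner edges $e$. Let $RA$ be the union of the
sequence $A\subset GA\subset G^2A\subset\cdots$. Since horns are finitely
generated, $RA$ is an $\infty$-operad. The natural map $A\To RA$ is inner
anodyne, so $RA$ is normal if $A$ is.

A dendrex of $GA$ is either a dendrex of $A$ or a quadruple $(T,e,u,y)$, where
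$y$ is a dendrex of $\Omega[T]$ outside $\Lambda^e[T]$. This description shows
that $G$, and hence $R$, preserves monomorphisms, intersections of two
subobjects, directed unions, and countability. Here $A$ is called countable if
every $A(T)$ is.
\end{paragr}

\begin{prop}\label{trivcof}
For an inclusion $A\subset B$ of normal dendroidal sets, the following
conditions are equivalent.
\begin{itemize}
\item[(a)] It is an equivalence.
\item[(b)] It has the left lifting property for all $E$-fibrations between
$\infty$-operads.
\item[(c)] There is a homotopy $h:RB\times E\To RB$ such that $h_0$ is the
identity and $h$ maps $RA\times E\cup RB\times\{1\}$ into $RA$.
\end{itemize}
\end{prop}

\begin{proof}
(b)$\Rightarrow$(a). Let $X$ be an $\infty$-operad. Lifting against $X\To *$
shows that $[B,X]\To[A,X]$ is surjective. Let $X^E$ be the cartesian
exponential. By Corollary \ref{corcyl}\,(ii), the map $X^E\To X\times X$ is an
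$E$-fibration, so in particular $X^E$ is an $\infty$-operad. Lifting against
this map shows that $[B,X]\To[A,X]$ is injective.

(a)$\Rightarrow$(c). The maps $A\To RA$ and $B\To RB$ satisfy (b), so they are
equivalences. Hence so is the inclusion $m:RA\To RB$. As
$[RB,RA]\To[RA,RA]$ is surjective, there are a map $r':RB\To RA$ and a homotopy
from $r'm$ to the identity. By Corollary \ref{corcyl}\,(i), this homotopy extends
to one from $r'$ to a map $r$, and $rm=1$. As $[RB,RB]\To[RA,RB]$ is injective
and $mrm=m$, there is a homotopy $k$ from $1_{RB}$ to $mr$. The homotopy
$k\circ(mr\times 1_E)$ goes from $mr$ to $mr$, and it agrees with $k$ on
$RA\times E$. Lemma \ref{square} now gives a homotopy $h$ from $1_{RB}$ to $mr$
which is constant on $RA$.

(c)$\Rightarrow$(b). The inclusion of $RB\times\{0\}$ and the map $h$ exhibit
$RA\To RB$ as a retract of $RA\times E\cup RB\times\{1\}\To RB\times E$. So
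$RA\To RB$ is $E$-anodyne, and therefore $A\To RB$ is too. Consider a lifting
problem for $A\To B$ against an $E$-fibration $X\To Y$ between $\infty$-operads.
Extend the given map $B\To Y$ to $RB$, solve the resulting problem for
$A\To RB$, and restrict the solution to $B$.
\end{proof}

\begin{paragr}
Let $\Gen$ be a set of representatives for the isomorphism classes of those
monomorphisms between countable normal objects which are equivalences. By
Proposition \ref{trivcof}, we may assume that it contains $j$ and the inner horn
inclusions of the chosen trees.
\end{paragr}

\begin{lemma}\label{countable}
If an inclusion $A\subset B$ of normal objects is an equivalence, it is a
transfinite composition of pushouts of maps in $\Gen$.
\end{lemma}

\begin{proof}
Choose $h$ as in Proposition \ref{trivcof}\,(c), and a dendrex $b$ of $B$ outside
$A$. Let $D_0$ be the subobject generated by $b$; it is countable. The object
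$RB$ is the directed union of the $RD$ for countable $D\subset B$. We can
therefore choose countable subobjects $D_0\subset D_1\subset\cdots$ of $B$ such
that $h(RD_n\times E)\subset RD_{n+1}$. Let $D$ be their union. Then $h$
restricts to a homotopy $RD\times E\To RD$. Since $R(A\cap D)=RA\cap RD$, this
restriction shows that $A\cap D\subset D$ satisfies condition (c). Thus
$A\To A\cup D$ is a pushout of a map in $\Gen$, and $A\cup D$ contains $b$.

Condition (b) is stable under pushouts and transfinite compositions. So if
$A\subset A'\subset B$, and $A\To A'$ is a transfinite composition of pushouts of
maps in $\Gen$, then $A\To A'$ is an equivalence, and hence so is $A'\To B$. We
can thus repeat the construction transfinitely until $B$ is exhausted.
\end{proof}

\begin{paragr}\label{defweq}
By the small object argument, there is a normal object $P$ such that $P\To *$ is
a trivial fibration. Put $QA=P\times A$. The functor $Q$ takes normal values and
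preserves colimits and monomorphisms. The projection $QA\To A$ is a trivial
fibration, and for $f:A\To B$ the map $Qf$ is the pullback of $f$ along
$QB\To B$.

We call $f$ a \emph{weak equivalence} if $Qf$ is an equivalence. By
\ref{defequiv}, a map between normal objects is a weak equivalence if and only if
it is an equivalence.
\end{paragr}

\begin{prop}\label{model}
The normal monomorphisms and the weak equivalences are the cofibrations and the
weak equivalences of a left proper, cofibrantly generated model structure on
$\dset$, with $\Gen$ as a set of generating trivial cofibrations. Its fibrant
objects are the $\infty$-operads, and its fibrations between fibrant objects are
the $E$-fibrations between them.
\end{prop}

\begin{proof}
Call a map a fibration if it has the right lifting property for $\Gen$. Weak
equivalences have the two-out-of-three property and are closed under retracts,
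and every presheaf is small. By the recognition theorem for cofibrantly generated
model categories \cite[Theorem 2.1.19]{Ho}, it remains to check three statements.

\emph{A transfinite composition $f$ of pushouts of maps in $\Gen$ is a normal
monomorphism and a weak equivalence.} The first assertion is clear. For
$g\in\Gen$, the monomorphism $Qg$ is an equivalence, so it satisfies condition
(b) of Proposition \ref{trivcof}. As $Q$ preserves colimits, $Qf$ satisfies it as
well, and is therefore an equivalence.

\emph{A trivial fibration $p$ is a fibration and a weak equivalence.} The maps in
$\Gen$ are normal monomorphisms, and $Qp$ is a trivial fibration between normal
objects.

\emph{A fibration $p:X\To Y$ which is a weak equivalence is a trivial fibration.}
Factor $Qp$ as a normal monomorphism $m$ followed by a trivial fibration $q$. All
three objects involved are normal, and $m$ is an equivalence because $Qp$ and $q$
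are. The map $Qp$ is a pullback of $p$, so it is a fibration. By
Lemma \ref{countable} it has the right lifting property for $m$. It is therefore
a retract of $q$, and thus a trivial fibration. Since every map $\Omega[T]\To Y$
lifts to $QY$, it follows that $p$ too has the right lifting property for the
boundary inclusions.

This gives the model structure. Every fibration is an $E$-fibration, since $\Gen$
contains the generating $E$-anodyne maps. Every $E$-fibration between
$\infty$-operads is a fibration, by Proposition \ref{trivcof}. With
\ref{defanod}, this identifies the fibrant objects and the fibrations between
them.

In any model category, the pushout along a cofibration of a weak equivalence
between cofibrant objects is a weak equivalence \cite[Proposition 13.1.2]{Hi}.
The functor $Q$ takes cofibrant values, preserves pushouts and cofibrations, and
preserves and reflects weak equivalences. Left properness follows.
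\end{proof}

\section{Fibrations and weak equivalences}\label{sec5}

\begin{paragr}\label{recallho}
We now use the two results announced in the introduction.

The first is the description of homotopy categories. If $X$ is an
$\infty$-category, the arrows of $\tau(X)$ are the classes $[u]$ of
$1$-simplices of $X$, and $[u]=[u']$ if and only if there is a $2$-simplex $t$
with $d_2t=u$, $d_1t=u'$ and $d_0t$ degenerate. This is due to Boardman and Vogt;
see \cite[Section 1]{Jo}. If $X$ is an $\infty$-operad, the analogous description
of $\tau_d(X)$ identifies its underlying category with $\tau(i^*X)$, naturally in
$X$ \cite[Section 6]{MW2}.

The second is Joyal's theorem \cite[Theorem 2.2]{Jo}. Let $p:X\To Y$ be an inner
Kan fibration between $\infty$-categories, and let $n\geq 2$. A lifting problem
for $\Lambda^0[n]\To\Delta[n]$ against $p$ has a solution whenever the edge $01$
of the horn becomes invertible in $\tau(X)$.
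\end{paragr}

\begin{prop}\label{fibrations}
An inner Kan fibration $p:X\To Y$ between $\infty$-operads is an $E$-fibration if
and only if $\tau_d(p)$ is an operadic fibration.
\end{prop}

\begin{proof}
The right lifting property for $j$ depends only on $i^*(p)$, and by
\ref{recallho} so does the condition on $\tau_d(p)$. We may thus assume that $X$
and $Y$ are $\infty$-categories.

Let $s_n$ be the $n$-simplex $0101\cdots$ of $J$, and let $J_n$ be its image. Then
$J_1=\Delta[1]$, and $J$ is the union of the $J_n$. For $n\geq 2$, the face
$d_0s_n$ is non-degenerate and not in $J_{n-1}$, while all the other faces of
$s_n$ are in $J_{n-1}$. As in Lemma \ref{attach}, the inclusion $J_{n-1}\To J_n$
is a pushout of $\Lambda^0[n]\To\Delta[n]$, and the edge $01$ of this horn is
$J_1$. By Joyal's theorem, we obtain:
\begin{itemize}
\item[$(*)$] a lifting problem for $J_1\To J$ against an inner Kan fibration
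between $\infty$-categories has a solution whenever $J_1$ is sent to an
invertible arrow of the homotopy category of the domain.
\end{itemize}

Suppose that $p$ has the right lifting property for $j$. Let $x$ be a vertex of
$X$, and let $[u]$ be an isomorphism of $\tau(Y)$ starting at $p(x)$. Applying
$(*)$ to $Y\To\Delta[0]$, we extend $u$ to a map $J\To Y$. This map lifts to a map
$J\To X$ sending $0$ to $x$, which gives an isomorphism of $\tau(X)$ over $[u]$
starting at $x$.

Conversely, suppose that $\tau(p)$ is a categorical fibration. Let $g:J\To Y$ be a
map, let $u$ be its restriction to $J_1$, and let $x$ be a vertex over $g(0)$. As
$[u]$ is invertible, there is a $1$-simplex $v$ starting at $x$ with $[v]$
invertible and $[p(v)]=[u]$. Choose a $2$-simplex $t$ of $Y$ with $d_2t=p(v)$,
$d_1t=u$ and $d_0t$ degenerate. The simplex $v$ and a degenerate edge form a lift
of the horn $\Lambda^1[2]$ of $t$. Filling it over $t$, we get a $1$-simplex $u'$
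over $u$, starting at $x$, with $[u']=[v]$. By $(*)$, it extends to a lift of $g$.
\end{proof}

\begin{prop}\label{weq}
The weak equivalences form the least class $\Wpr$ satisfying conditions
\emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
They satisfy these conditions by Proposition \ref{model}, because the inner horn
inclusions are trivial cofibrations. Let $\Wpr$ be any class satisfying them, and
let $f$ be a weak equivalence. By (a) and (b), it is enough to show that the weak
equivalence $Rf:X\To Y$ is in $\Wpr$. We use Brown's factorization. Write
$(1,Rf):X\To X\times Y$ as a trivial cofibration $s:X\To Z$ followed by a
fibration $(q,q'):Z\To X\times Y$. Since $X$ and $Y$ are fibrant, $Z$ is fibrant
and $q$ and $q'$ are fibrations. They are also weak equivalences, because $qs=1_X$
and $q's=Rf$. So $q$, $q'$ and $1_X$ are in $\Wpr$ by (c). By (a), the map $s$ is
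in $\Wpr$, and then so is $Rf$.
\end{proof}

\end{document}
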